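\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\mm{{\mathfrak m}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Stab}{\mathrm{Stab}^\dagger}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\hh}{\mathrm{hh}}
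\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Hochschild entropy of K3 surfaces]{Hochschild entropy equals categorical entropy for K3 surfaces of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kikuta and Ouchi bounded the Hochschild entropy from above by the categorical entropy, and asked when the two agree. We prove that they agree for every autoequivalence of a K3 surface of Picard rank one. When the entropy $h$ is positive, the dimension of the Hochschild cohomology of the $n$-th iterate is $e^{nh}$ up to a bounded factor. In particular, the two entropies agree for every symplectic mapping class of the mirror quartic, including the Torelli classes.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hochschild entropy and categorical entropy}
An autoequivalence $\Phi$ of the derived category of a smooth projective variety has two kinds of growth rates. The {\it categorical entropy} $\hcat(\Phi)$ is the exponential growth rate of $\dim\Ext^*(G,\Phi^nG)$ for a split generator $G$ \cite{DHKK}. The {\it Hochschild entropies} $h_{HH^*}(\widetilde\Phi)$ and $h_{HH_*}(\widetilde\Phi)$ of its dg lift $\widetilde\Phi$ are the upper exponential growth rates of $\dim HH^*(\widetilde\Phi^n)$ and $\dim HH_*(\widetilde\Phi^n)$ \cite{KO}. The former is analogous to counting orbit segments, and the latter to counting periodic points.

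\begin{thm}[{Kikuta--Ouchi \cite[Theorem 2.10]{KO}}]\label{KO}
One has
\[
h_{HH^*}(\widetilde\Phi)\le\hcat(\Phi)\quad\text{and}\quad h_{HH_*}(\widetilde\Phi)\le\hcat(\Phi).
\]
\end{thm}

They asked when equality holds \cite[Question 2.13]{KO}. It can fail on surfaces. On the square of an elliptic curve, take the exterior product of a non-torsion translation and an autoequivalence of positive entropy. By the K\"unneth formula, all its positive iterates have zero Hochschild cohomology.

Han proved equality for Serre functors of higher hereditary algebras \cite{Han}. On the symplectic side, Lee proved the analogue of Theorem \ref{KO} for the Floer-theoretic entropy of Weinstein manifolds. He also obtained equality for automorphisms of Penner type, using \cite{KK}, and strict inequality for an example on the four-torus \cite{Lee}.

\subsection{The case of K3 surfaces}
On a K3 surface, the Lefschetz formula gives $h_{HH_*}(\widetilde\Phi)\ge\log\rho(\Phi^H)$, where $\rho(\Phi^H)$ is the spectral radius on cohomology \cite[Proposition 2.14]{KO}. This settles the question when $\hcat(\Phi)=\log\rho(\Phi^H)$. However,
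\[
\Phi_0=(T_{\O_X}\circ(-\otimes\O_X(-1)))^4
\]
acts trivially on the cohomology of a quartic and has positive categorical entropy \cite{Ouc,KO}. The equality $h_{HH^*}(\widetilde\Phi_0)=\hcat(\Phi_0)$ is left as a hypothesis at the end of \cite{KO}.

In Picard rank one, Fan--Lai and Wang classified autoequivalences, modulo the Torelli group, by their categorical and polynomial entropies \cite{FL,Wan}. Gong--Wang--Xue obtained Floer growth and positive entropy for certain products of Dehn twists on K3 surfaces \cite{GWX}. To our knowledge, equality in Theorem \ref{KO} has remained open for K3 surfaces.

\subsection{Main results}
We obtain equality in Picard rank one, in every degree and with no assumption on the autoequivalence.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $X$ be a projective K3 surface of Picard rank one over an algebraically closed field of characteristic zero. Every $\Phi\in\Aut(\D^b(X))$ satisfies
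\[
h_{HH^*}(\widetilde\Phi)=h_{HH_*}(\widetilde\Phi)=\hcat(\Phi).
\]
If this number $h$ is positive, then there is $C>0$ such that
\[
C^{-1}e^{nh}\le\dim HH^*(\widetilde\Phi^n)=\dim HH_*(\widetilde\Phi^n)\le Ce^{nh}
\]
for all sufficiently large $n$.
\end{thm}

\begin{cor}[Corollary \ref{mirror}]
Every symplectic mapping class $\phi$ of the mirror quartic of \cite[Theorem 5.1]{KO} satisfies $h_{HH^*}(\phi_*)=\hcat(\phi)$. In particular, there is a symplectic Torelli mapping class of positive Hochschild entropy.
\end{cor}

The proof takes place in the completion $Y$ of the space of stability conditions modulo $\widetilde{\mathrm{GL}}{}_2^+(\RR)$. This is a hyperbolic surface with cone points of infinite angle, each carrying a spherical object. An autoequivalence of positive entropy translates a geodesic of $Y$. The main case is when this geodesic has a corner of angle greater than $\pi$, with spherical object $S$. At the largest corner, we show that a natural map $\Ext^*(S,\Phi^nS)\to HH_*(\widetilde\Phi^n)$ has rank at least a fixed fraction of the dimension of its source.

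We rely on the work of Bayer--Bridgeland \cite{BB}, and borrow their idea of combining Mukai's lemma with the disconnectedness of the cone of classes of negative square. Completions like $Y$ appear in \cite{All}. Convexity of masses and their extension to the completion are studied in \cite{Con}; we prove directly what we need. The test objects of Section 4 are modelled on Faltings' criterion for semistability \cite{Fal} and on Bayer's approach to Brill--Noether theory \cite{Bay1}.

\bigskip
\noindent
{\bf Notation and Convention.}
Unless otherwise stated, $X$ is a complex projective K3 surface with $\mathrm{Pic}(X)=\ZZ H$ and $H^2=2d$. Its algebraic Mukai lattice is $\NN(X)$, with pairing $(\ ,\ )$, and $\|\cdot\|$ is a fixed norm on $\NN(X)_\RR$. We put $\Hom^*:=\bigoplus_i\Ext^i$, and write $\hom^*$, $\hom$, $\ext^i$ for dimensions. By Serre duality, $\hom^*$ is symmetric.

The kernel of $\mathbf R\Hom(F,-)\otimes E$ is $F^\vee\boxtimes E$. For a spherical object $S$, the kernels of the twists $T_S^{\pm1}$ are $\T_S^{\pm1}$. They fit into exact triangles
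\begin{equation}\label{twist}
S^\vee\boxtimes S\to\O_\Delta\to\T_S,\qquad
S^\vee\boxtimes S[1]\to\T_S^{-1}\to\O_\Delta .
\end{equation}
The letters $c,C$ denote positive constants, which may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$; for sequences indexed by $n$, this is required only for large $n$.

\section{Entropy}
\subsection{Categorical entropy and Hochschild entropy}
For an autoequivalence $\Psi$ with kernel $\K$, put
\[
\hh(\Psi):=\hom^*(\O_\Delta,\K).
\]
By Serre duality and \cite[Remark 2.16]{KO}, this is the dimension of both $HH^*(\widetilde\Psi)$ and $HH_*(\widetilde\Psi)$. The Lefschetz formula \cite{Lun} gives
\begin{equation}\label{lef}
\hh(\Psi)\ge|\mathrm{tr}\,\Psi^H|.
\end{equation}

Fix a split generator $G$ which is a sum of line bundles \cite{Orl}, and put $|E|:=\hom^*(G,E)$. Since $G^\vee\boxtimes G$ split-generates $\D^b(X\times X)$, the diagonal is a summand of an iterated extension of finitely many shifts of it. Hence
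\begin{equation}\label{smooth}
\hom^*(E,F)\le C|E||F|,\qquad \hh(\Psi)\le C|\Psi G|.
\end{equation}
Given $\Phi$, put $a_n:=|\Phi^nG|=|\Phi^{-n}G|$ and $\lambda:=e^{\hcat(\Phi)}$. Then $\lambda=\lim a_n^{1/n}$ by \cite[Theorem 2.6]{DHKK}. The sequence $Ca_n$ is submultiplicative by (\ref{smooth}), so
\begin{equation}\label{fekete}
a_n\ge c\lambda^n.
\end{equation}

\subsection{Mass}
Let $\Stab(X)$ be Bridgeland's component of the space of stability conditions \cite{Bri2}. It is contractible and is preserved by all autoequivalences \cite[Theorem 1.3]{BB}. The {\it mass} of $E$ at $\sigma=(Z,\P)$ is $\mm_\sigma(E):=\sum|Z(E_i)|$, where the $E_i$ are the semistable factors of $E$. It is subadditive on exact triangles \cite{Ike}.

\begin{lem}\label{mass-hom}
We have $\mm_\sigma(E)\asymp|E|$, with constants locally uniform in $\sigma\in\Stab(X)$.
\end{lem}
\begin{proof}
Masses at points of one component are comparable, locally uniformly \cite[Proposition 8.1]{Bri1}. The object $E$ is a summand of an extension of a fixed number of shifts of $\mathbf R\Hom(G,E)\otimes G$, so $\mm_\sigma(E)\le C|E|$. Conversely, for a line bundle $S$ we have
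\[
\hom^*(S,E)\,\mm_\sigma(S)\le\mm_\sigma(E)+\mm_{T_S^{-1}\sigma}(E)\le C\mm_\sigma(E).\qedhere
\]
\end{proof}

\section{Algebraic K3 surface of Picard rank one}
\subsection{The completed stability space}
Put $\ip{u}{v}:=-\frac12(u,v)$. This form has signature $(1,2)$, and $\chi(E,F)=2\ip{v(E)}{v(F)}$. Let $\C$ be the component of $\{v\mid\ip vv>0\}$ containing $v(\O_X)$, and let $\HH:=\{p\in\C\mid\ip pp=1\}$ be the hyperbolic plane.

We call the points of $\HH\cap\NN(X)$ {\it holes}; they are the spherical classes up to sign. For distinct holes, $2\cosh d(p,p')=2\ip p{p'}$ is an integer greater than $2$. Thus $d(p,p')\ge r_0$, where $\cosh r_0=3/2$. We put
\begin{equation}\label{const}
\tau:=\tanh r_0=\frac{\sqrt5}3,\qquad
\kappa:=\frac1{e^{r_0}-1}=\frac{3\tau-1}2=\frac{\sqrt5-1}2 .
\end{equation}

By \cite[Theorems 1.1 and 1.3]{BB}, the map $\sigma\mapsto\HH\cap\ker Z$ identifies
\[
Y^\circ:=\Stab(X)/\widetilde{\mathrm{GL}}{}_2^+(\RR)
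\]
with the universal cover of the complement of the holes. Let $Y$ be its completion for the hyperbolic metric, and write $y\mapsto\bar y$ for the map $Y\to\HH$. The points of $Y\setminus Y^\circ$ are called {\it vertices}.

The open ball of radius $r_0$ about a vertex is a hyperbolic cone whose polar angle ranges over $\RR$. So $Y$ is complete, simply connected and locally $\mathrm{CAT}(-1)$, hence $\mathrm{CAT}(-1)$ \cite[II.3.14, II.4.1]{BH}. Its geodesics are straight away from vertices, and their two polar angles at a vertex differ by at least $\pi$.

The group $\Aut(\D^b(X))$ acts on $Y$ by orientation-preserving isometries. Its cohomologically trivial subgroup $\Aut^0$ is transitive on the fibers of $Y\to\HH$. Its image $\Gamma$ in $\mathrm{Isom}(\HH)$ has finite index in the image of $\mathrm O(\NN(X))$, so $\Gamma$ is a lattice. The holes are elliptic points of $\Gamma$, and therefore form finitely many orbits.

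For $y\in Y^\circ$, we normalize $Z$ to be the orthogonal projection to the tangent plane $\bar y^\perp$, identified isometrically with $\CC$. Then $Z(q)$, for $q\in\HH$, points towards $q$ and has length $\sinh d(\bar y,q)$. The resulting mass $\mm_y$ satisfies $\mm_{\Phi y}(\Phi E)=\mm_y(E)$.

We use Mukai's lemma in the following form \cite[Lemma 2.5]{BB}. If $A\to E\to B$ is an exact triangle with $\Hom(A,B)=0$, then
\begin{equation}\label{mukai}
\ext^1(A,A)+\ext^1(B,B)\le\ext^1(E,E).
\end{equation}
It implies that the semistable factors of a spherical object $B$ have classes in $\pm\C$. The stable factors have classes $\pm p_i$, where the $p_i$ are holes \cite[Lemma 2.6]{BB}. Since stability is open, the stable factors at $y$ give
\begin{equation}\label{upper}
\mm_{y'}(B)\le\sum_i\sinh d(\bar y',p_i)
\end{equation}
for $y'$ near $y$, with equality at $y'=y$.

\begin{lem}\label{vertex}
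Each vertex $s$ carries a spherical object $S$ of class $\bar s$, unique up to even shift, with the following properties.
\begin{itemize}
\item[(1)] If $y\in Y^\circ$ and $s$ is the only vertex on $[y,s]$, then $S$ is stable at $y$.
\item[(2)] For a suitable orientation of $Y$, independent of $s$, the twist $T_S$ fixes $s$ and rotates about it by $-\pi$.
\end{itemize}
\end{lem}
\begin{proof}
Two stable objects of the same spherical class and phase have $\chi=2$, so they are isomorphic. This gives uniqueness.

The geometric chamber is the upper half-plane minus a vertical slit below each hole \cite[Theorem 2.2]{BB}. Using $\Aut^0$, we may assume that $s$ is the tip of a slit. Let $S$ be the slope stable bundle of class $\bar s$. On the vertical ray above $\bar s$, the object $S[1]$ is simple in the heart, and hence stable \cite{Huy1}.

The points $y$ in (1) form a connected set. So it suffices to exclude that $S$ is strictly semistable at one of them. The classes of its stable factors would sum to $\bar s\in\C$, so one of them would be a hole $p'$, with $Z(p')\in(0,1)\cdot Z(\bar s)$. Then $p'$ would lie strictly between $\bar y$ and $\bar s$, a contradiction.

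By \cite[Proposition 2.3]{BB}, $T_S^2$ is the deck transformation given by the anticlockwise loop around $\bar s$. Its only fixed point is $s$. Hence $T_S$ fixes $s$ and rotates by half as much.
\end{proof}

We use this orientation from now on. By uniqueness, $\Phi S$ is a shift of the object carried by $\Phi s$.

\subsection{Lines and hearts}
\begin{dfn}
A {\rm line} $\ell$ is a vector $\nu$ with $\ip\nu\nu<0$, together with a connected component of $\{y\in Y^\circ\mid\ip\nu{\bar y}=0\}$. We write $y\in\ell$ for the points of this component.
\end{dfn}

For $y\in\ell$, choose $\sigma$ over $y$ with $\mathrm{Im}\,Z$ a positive multiple of $\ip\nu-$. The heart $\A_\ell:=\P(0,1]$ is defined up to even shift. Moving $y$ along $\ell$ changes only $\mathrm{Re}\,Z$, which leaves the heart unchanged (see \cite{Bay2}). Let $H^*_\ell E\in\A_\ell$ be the sum of the cohomology objects of $E$. We put
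\[
v_\ell(E):=v(H^*_\ell E),\qquad
m_\ell(E):=\ip\nu{v_\ell(E)}=\sum_i|\ip\nu{v(E_i)}|,
\]
where the $E_i$ are the semistable factors at $y$. Replacing $\nu$ by $-\nu$ changes the sign of $v_\ell(E)$. The support property gives $\|v_\ell(E)\|\le C|E|$.

We also write $m_y(E;\nu):=m_\ell(E)$. This is a seminorm in $\nu\in\bar y^\perp$. The mass $\mm_y(E)$ is half of its integral over a semicircle of unit vectors.

\begin{lem}\label{convex}
The function $m_y(E;\nu)$ is continuous in $(y,\nu)$. Along a continuous family $(y(\nu),\nu)$ parametrized by a convex set of vectors $\nu$, it is convex, with subgradient $\ip-{v_\ell(E)}$.
\end{lem}
\begin{proof}
Let $y'$ be near $y$. The factors of each $E_i$ at $y'$ have phases in an interval whose length tends to zero as $y'\to y$. So the Harder--Narasimhan filtration at $y'$ refines the one at $y$, and
\[
m_{y'}(E;\nu')=\sum_im_{y'}(E_i;\nu')\ge\sum_i|\ip{\nu'}{v(E_i)}|\ge\ip{\nu'}{v_\ell(E)}.
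\]
The defect in both inequalities tends to zero as $(y',\nu')\to(y,\nu)$, which proves continuity. A continuous function with a local supporting affine function at every point is convex.
\end{proof}

Between objects of $\A_\ell$, the groups $\Ext^k$ vanish unless $0\le k\le2$. Hence the column $k=1$ survives in the spectral sequence
\[
\bigoplus_i\Ext^k(H^i_\ell E,H^{i+j}_\ell F)\Rightarrow\Ext^{k+j}(E,F).
\]
This gives
\begin{equation}\label{ext1}
-2\ip{v_\ell(E)}{v_\ell(F)}\le\ext^1(H^*_\ell E,H^*_\ell F)\le\hom^*(E,F).
\end{equation}
Take $E=F=B$ spherical. The identity survives in the column $k=0$, so the middle term is at most one. It is even, because the Mukai lattice is even. Therefore
\begin{equation}\label{rigid}
\Ext^1(H^*_\ell B,H^*_\ell B)=0,\qquad v_\ell(B)\in\pm\C .
\end{equation}

For $A\in\A_\ell$, let $F^k_\ell\subset\Hom^*(A,E)$ be spanned by the maps $A\to E[j]$ which factor through $\D^{\le-k}_\ell$. Then $F^1_\ell$ is the kernel of the map to $\Hom(A,H^*_\ell E)$. Moreover, $F^1_\ell/F^2_\ell\simeq\Ext^1(A,H^*_\ell E)$, and $F^2_\ell$ is a quotient of $\Ext^2(A,H^*_\ell E)$.

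\subsection{Around a vertex}\label{around}
Fix a vertex $s$ with object $S$, and put $p:=\bar s$ and $T:=T_S$. Let $\xi_\alpha\in p^\perp$ be the unit tangent vector of the ray with polar angle $\alpha\in\RR$. For $0<u<\tau$, let $y(\alpha,u)$ be the point of this ray whose image is proportional to $p+u\xi_\alpha$.

For $0<x<\tau$, let $\ell(\gamma,x)$ be the line through $y(\gamma,x)$ with $\nu=xp+\xi_\gamma$. Then
\begin{equation}\label{incidence}
y(\alpha,u)\in\ell(\gamma,x)\quad\text{if }|\alpha-\gamma|<\tfrac\pi2\text{ and }x=u\cos(\alpha-\gamma).
\end{equation}
We normalize the hearts of these lines to contain $S$. The functor $T[1]$ fixes $S$ and takes $\ell(\gamma,x)$, with its heart, to $\ell(\gamma-\pi,x)$.

If two such lines $\ell,\ell'$ meet, their hearts have the form $\P(\varphi,\varphi+1]$ and $\P(\varphi',\varphi'+1]$ for one slicing $\P$. Both contain $S$, so $|\varphi-\varphi'|<1$. Hence
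\begin{equation}\label{meet}
\D_{\ell'}^{\le-1}\subset\D_\ell^{\le0}.
\end{equation}

Fix an object $E$, and put $N:=\hom^*(S,E)$. For $\ell=\ell(\gamma,x)$, define
\[
M_E(\gamma,x):=m_\ell(E),\qquad D_E(\gamma,x):=\ip p{v_\ell(E)},
\]
and let $f^k(\gamma,x)$ be the dimension of $F^k_\ell\subset\Hom^*(S,E)$. Note that $M_{TE}(\gamma,x)=M_E(\gamma+\pi,x)$. The description of $F_\ell^k$ gives
\begin{equation}\label{euler}
2D_E=\chi(S,H^*_\ell E)\ge N-2(f^1-f^2)\ge-N.
\end{equation}
By Lemma \ref{convex}, $M_E$ is convex in $x$, with subgradient $D_E$. So $D_E$ is non-decreasing in $x$, and both functions have finite limits as $x\to0$. We denote them by $M_E(\gamma,0)$ and $D_E(\gamma)$.

\begin{lem}\label{limit}
There is a seminorm $m_s(E;-)$ on $p^\perp$ with
\[
m_s(E;\xi_\gamma)=M_E(\gamma,0)=m_{y(\gamma\pm\pi/2,u)}(E;\xi_\gamma).
\]
Put $\mm_s(E):=\frac12\int_0^\pi M_E(\gamma,0)\,d\gamma$. Then $\mm_{y(\alpha,u)}(E)\to\mm_s(E)$ as $u\to0$, and
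\begin{equation}\label{slope}
\liminf_{u\to0}\frac{\mm_{y(\alpha,u)}(E)-\mm_s(E)}u\ge\frac12\int_{-\pi/2}^{\pi/2}D_E(\alpha+\beta)\cos\beta\,d\beta .
\end{equation}
\end{lem}
\begin{proof}
The second equality follows from (\ref{incidence}) and continuity, by letting $x\to0$ with $u$ fixed. In particular, $M_E(\gamma,0)$ is $\pi$-periodic.

For $y=y(\alpha,u)$, pull back $m_y(E;-)$ along the linear map
\[
p^\perp\to\bar y^\perp,\qquad\xi\mapsto\xi-u\ip\xi{\xi_\alpha}p .
\]
We get a seminorm whose value at $\xi_{\alpha+\beta}$ is $M_E(\alpha+\beta,u\cos\beta)$ for $|\beta|\le\pi/2$. As $u\to0$, these seminorms converge pointwise, hence locally uniformly. Their limit is the required seminorm. The linear map distorts lengths by a factor $1+O(u^2)$, so
\[
\mm_y(E)=\frac{1+O(u^2)}2\int_{-\pi/2}^{\pi/2}M_E(\alpha+\beta,u\cos\beta)\,d\beta .
\]
We conclude by $M_E(\gamma,x)\ge M_E(\gamma,0)+xD_E(\gamma)$.
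\end{proof}

\begin{prop}\label{turn}
The following hold.
\begin{itemize}
\item[(1)] For every integer $k\ge0$,
\[
M_E(\gamma+(k+1)\pi,x)-M_E(\gamma+k\pi,x)\ge-2xD_E(\gamma,x).
\]
\item[(2)] If $|\gamma-\gamma'|\ge\pi$, then $D_E(\gamma)+D_E(\gamma')\ge0$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\ell=\ell(\gamma,x)$; we drop $x$ from the notation. For a morphism $g$, put $r(g):=\ip\nu{v(\mathrm{im}\,H^*_\ell g)}$. Consider the triangle
\[
\mathbf R\Hom(S,E)\otimes S\xrightarrow{e}E\to TE\xrightarrow{e'}\mathbf R\Hom(S,E)\otimes S[1].
\]
Since $\ip\nu p=x$, its long exact sequence gives
\[
r(e)+r(e')=Nx,\qquad M_E(\gamma+\pi)-M_E(\gamma)=Nx-2r(e).
\]
The maps in $F^1_\ell$ vanish on cohomology, so $r(e)\le(N-f^1(\gamma))x$.

Similarly, $r(e')/x$ is at most the codimension in $\Hom^*(TE,S)$ of the maps vanishing on cohomology. For any $E'$, the maps $E'\to S$ vanishing on cohomology form the kernel of $\Hom(E',S)\to\Hom(\tau_{\le0}E',S)$. The Serre dual of this map has image $F^2_\ell\cap\Hom(S,E'[2])$. So the codimension equals the dimension of $F^2_\ell\subset\Hom^*(S,TE)$, which is $f^2(\gamma+\pi)$. We obtain
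\begin{gather}
f^1(\gamma)\le f^2(\gamma+\pi)\le f^1(\gamma+\pi),\label{mono}\\
M_E(\gamma+\pi)-M_E(\gamma)\ge(2f^1(\gamma)-N)x.\label{incr}
\end{gather}
Applying (\ref{incr}) at $\gamma+k\pi$, and then (\ref{mono}) and (\ref{euler}), proves (1).

For (2), we may write $\gamma'=\gamma+\pi+kb$ with $k\in\ZZ_{\ge0}$ and $0<b\le\pi$. Take $x<\tau\sin(b/2)$. By (\ref{incidence}), the lines $\ell(\delta+\pi,x)$ and $\ell(\delta+b,x)$ meet for every $\delta$. So (\ref{mono}) and (\ref{meet}) give
\[
f^1(\delta)\le f^2(\delta+\pi)\le f^1(\delta+b).
\]
Hence $f^1(\gamma)\le f^1(\gamma'-\pi)\le f^2(\gamma')$. By (\ref{euler}),
\[
2D_E(\gamma,x)+2D_E(\gamma',x)\ge(N-2f^1(\gamma))+(2f^2(\gamma')-N)\ge0 .
\]
Now let $x\to0$.
\end{proof}

\subsection{Spherical objects along geodesics}
In this subsection, $B$ is the object carried by a vertex $b$. We first determine the sign in (\ref{rigid}).

\begin{prop}\label{side}
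Let $\ell$ be a line, let $y\in\ell$, and let $s$ be the first vertex on $[y,b]$. If $\ip\nu{\bar s}>0$, then $v_\ell(B)\in\C$. If $\ip\nu{\bar s}<0$, then $v_\ell(B)\in-\C$.
\end{prop}
\begin{proof}
The two statements are equivalent. We prove the first by induction on the number of vertices of $[y,b]$. Let $\alpha$ be the polar angle of $y$ at $s$. After rescaling, $\nu=xp+\xi_\gamma$ with $x>0$ and $|\gamma-\alpha|<\pi/2$. Decreasing $x$ slides the line along $[y,s)$. So Lemma \ref{convex} gives $\ip p{v_\ell(B)}\ge D_B(\gamma)$. By (\ref{rigid}), it suffices to show $D_B(\gamma)>0$.

If $s=b$, then $D_B(\gamma)=1$. Otherwise, let $\alpha'$ be the polar angle of $[s,b]$, and put $\gamma':=\gamma+\alpha'-\alpha$. For small $x'$, the line $\ell(\gamma',x')$ crosses $[s,b]$ before the next vertex, and its vector pairs negatively with that vertex. By induction, $D_B(\gamma')\le D_B(\gamma',x')<0$. Since $|\gamma-\gamma'|\ge\pi$, Proposition \ref{turn} (2) gives $D_B(\gamma)>0$.
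\end{proof}

\begin{prop}\label{mass}
Let $y_t$ be a unit speed geodesic with $y_0=b$. Then $e^{-t}\mm_{y_t}(B)$ is non-decreasing. At every vertex $s\ne b$, with object $S$, we have $\mm_s(B)\le\frac12\hom^*(S,B)$.
\end{prop}
\begin{proof}
The function $g(t):=\mm_{y_t}(B)$ is continuous by Lemma \ref{limit}. We claim that $g''\ge g$ as distributions.

For $q\in\HH$, the function $h=\cosh d(-,q)$ satisfies $h''=h$ and $h'^2\le h^2-1$ along geodesics. Hence $k=\sqrt{h^2-1}$ satisfies
\[
k''=h^2/k-h'^2/k^3\ge k
\]
away from $q$. Suppose that $y_t$ is not a vertex, and let $B_i$ be the semistable factors there. As in Lemma \ref{convex}, $g$ is bounded below near $t$ by $\sum|Z(B_i)|$, with equality at $t$. Since $v(B_i)\in\pm\C$, this sum is a positive combination of such functions $k$. This proves the claim away from the vertices.

At a vertex, the two polar angles of the geodesic differ by at least $\pi$. By (\ref{slope}) and Proposition \ref{turn} (2), the two outgoing derivatives of $g$ have non-negative sum. So $g'$ can only jump upwards, and the claim follows.

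Thus $e^t(g'-g)$ is non-decreasing. Since $g=\sinh t$ for small $t$, we get $g'\ge g$, which is the first statement. At $s$, the incoming derivative of $g$ is at most $\frac12\hom^*(S,B)$ by (\ref{slope}) and (\ref{euler}). This gives the second statement.
\end{proof}

\section{Lower bounds for Hochschild cohomology}
\subsection{Test objects}
We now realize $m_\ell$, for a dense set of lines, as the dimension of an $\Ext$ group. Fix an odd prime $q\nmid d$ such that $-d$ is not a square modulo $q$.

\begin{dfn}
A line is {\rm good} if $\nu$ is a negative multiple of a primitive vector $w\in\NN(X)=\ZZ^3$ with
\[
w\equiv(0,1,0)\bmod2,\qquad w\equiv(q,0,1)\bmod q^2 .
\]
\end{dfn}

The primitive vectors in a primitive residue class have dense directions. So every line can be perturbed to a good one.

\begin{lem}\label{good}
A good line is a complete geodesic of $Y^\circ$, on which its stabilizer in $\Aut(\D^b(X))$ acts cocompactly.
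\end{lem}
\begin{proof}
Let $u=(u_0,u_1,u_2)\in w^\perp$ be primitive, so that $(u,u)=2du_1^2-2u_0u_2$. From $(w,u)=0$ we get $u_0\equiv-qu_2\bmod q^2$.

If $(u,u)=-2$, then $du_1^2\equiv-1\bmod q$, contrary to the choice of $q$. So $w^\perp$ contains no hole. If $(u,u)=0$, then $q\mid u_1$. Hence $q^2\mid u_0u_2$ and $q\mid u_2$, contrary to primitivity.

So $w^\perp$ is an anisotropic indefinite binary lattice, and it has an isometry of infinite order. A power of this isometry is induced by an autoequivalence fixing $w$. After composing with an element of $\Aut^0$, this autoequivalence translates the given line.
\end{proof}

\begin{prop}\label{test}
For a good line $\ell$, there is $Q\in\A_\ell$ of class $w$ with the following property. For each $e\ge0$, the number $\hom(Q,F)+\hom(F,Q)$ is bounded over all $F\in\A_\ell$ with $\ext^1(F,F)\le e$. It is zero if $e=0$.
\end{prop}
\begin{proof}
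Let $\sigma_t=(Z_t,\P_t)$, $t\in\RR$, be the normalized stability conditions along $\ell$ with heart $\A_\ell$, parametrized by arc length. Then $Z_t(w)$ is a constant in $i\RR_{>0}$.

A wall for $w$ is given by a rank two sublattice containing $w$, whose real span contains $\ker Z$. Hence each wall meets $\ell$ at most once, and each point of $\ell$ lies on at most one wall. The walls are locally finite. Off the walls, the moduli space of stable objects of class $w$ is a non-empty irreducible projective variety \cite{BM1}.

By \cite[Theorem 5.7]{BM2}, stable objects of class $w$ also exist on a wall, unless its lattice contains either an isotropic $u$ with $(u,w)=1$, or a spherical $\delta$ with $Z_t(\delta)/Z_t(w)>0$ and $(\delta,w)<0$. The first is impossible because $(w,-)$ is even. The second is impossible because $\mathrm{Im}\,Z_t$ is a positive multiple of $(w,-)$. So the objects which stay stable on a given compact interval form a dense open subset of one fixed moduli space. By Baire's theorem, some $Q$ of class $w$ is stable of phase $\frac12$ for all $t$.

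Consider the subobjects $F'\subset F$ with $\Hom(Q,F')=\Hom(Q,F)$ and $\ext^1(F',F')\le e$. Choose one minimizing $(w,v(F'))\in\ZZ_{\ge0}$. By (\ref{mukai}), the part of $F'$ with $\sigma_t$-phases at least $\frac12$ is again such a subobject. So minimality gives $F'\in\P_t[\frac12,1]$ for all $t$.

Let $u$ be the projection of $v:=v(F')$ to $w^\perp$. Then
\[
\mathrm{Re}\,Z_t(v)=ae^t+be^{-t},\qquad 4ab=-\ip uu,
\]
for some $a,b\in\RR$. This function is nowhere positive, so $a,b\le0$. If $F'\ne0$, it follows that
\[
0\le2\inf_t|Z_t(v)|^2=(v,v)=\ext^1(F',F')-2\hom(F',F')\le e-2 .
\]
Thus $F'=0$ if $e=0$. In general, the phases of $F'$ lie in $[\frac12,1]$, so $\mm_{\sigma_t}(F')\le\sqrt{2e}$ for some $t$. By (\ref{smooth}) and Lemmas \ref{mass-hom} and \ref{good}, we have
\[
\hom^*(Q,F')\le C\,\mm_{\sigma_t}(Q)\,\mm_{\sigma_t}(F'),
\]
with $C$ independent of $t$. This bounds $\hom(Q,F)$.

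For $\hom(F,Q)$, choose a minimal quotient of $F$ in the same way, and divide it by its part of phase $1$, which does not depend on $t$. The result lies in $\P_t(0,\frac12]$ for all $t$, and the same computation applies.
\end{proof}

We call $Q$ a {\it test object} for $\ell$. Define $c_\ell>0$ by $(w,-)=c_\ell\ip\nu-$. Apply Proposition \ref{test} to $F=H^*_\ell E$, using (\ref{ext1}). We obtain
\begin{equation}\label{theta}
\hom^*(Q,E)=c_\ell\,m_\ell(E)+O(1),
\end{equation}
and the filtration of $\Hom^*(Q,E)$ satisfies
\begin{equation}\label{thin}
\mathrm{codim}\,F^1_\ell=O(1),\qquad\dim F^2_\ell=O(1).
\end{equation}
The errors depend only on $Q$ and $\hom^*(E,E)$. By (\ref{rigid}), they vanish when $E$ is spherical.

\subsection{One spherical twist}
We use the notation of subsection \ref{around}. The following estimate is the main step of the proof.

\begin{prop}\label{corner}
Let $\ell_i=\ell(\gamma_i,x_i)$, $i=1,2$, be good lines which meet, and let $Q$ be a test object for $\ell_1$. There is a constant $C$ with the following property. For any autoequivalence $\Psi$, put $B:=\Psi S$, $A:=\Psi^{-1}Q$ and $N:=\hom^*(S,B)$. Then
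\[
2\,\hh(\Psi)+C\ \ge\ N-\frac{M_B(\gamma_1+\pi,x_1)}{x_1}
+\frac{M_A(\gamma_2-\pi,x_2)-M_A(\gamma_2-2\pi,x_2)}{c_{\ell_1}x_1x_2}.
\]
\end{prop}
\begin{proof}
Let $R$ be a test object for $\ell_2$, and put $P:=TR$. The spaces $\Hom^*(Q,S)$ and $\Hom^*(S,R)$ are concentrated in degree one. Their dimensions are $n_1:=c_{\ell_1}x_1$ and $n_2:=c_{\ell_2}x_2$. Also $\hom^*(S,P)=n_2$. We estimate from both sides the rank of
\begin{align*}
\mu:\Hom^*(S,P)\otimes\Hom^*(S,B)\otimes\Hom^*(Q,S)&\to\Hom^*(Q,\Psi P),\\
g\otimes f\otimes h&\mapsto\Psi(g)\,f\,h .
\end{align*}

{\it Step 1: the upper bound.}
Let $\K$ be the kernel of $\Psi$. A map $f:S\to B[j]$ gives a map of kernels
\[
\hat f:\ S^\vee\boxtimes S\to S^\vee\boxtimes B[j]\simeq\K\circ(S^\vee\boxtimes S)[j]\to\K[j].
\]
Its value at $P$ is a map $\mathbf R\Hom(S,P)\otimes S\to\Psi P[j]$, whose component at $g$ is $\pm\Psi(g)f$. By the second triangle in (\ref{twist}), the obstruction to factoring $\hat f$ through $\T_S^{-1}[-1]$ lies in $\Hom^*(\O_\Delta,\K)$. So it vanishes on a graded subspace $W\subset\Hom^*(S,B)$ of codimension at most $\hh(\Psi)$.

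For homogeneous $f\in W$ and $g$, the map $\Psi(g)f$ factors through a shift of $T^{-1}P=R$. So the part of the image of $\mu$ coming from $W$ lies in the span of the composites
\[
Q\to S[1]\to R[2]\to\Psi P[k],\qquad k\in\ZZ .
\]
If the last arrow lies in $F^1_{\ell_2}$, the composite factors through $\D^{\le-3}_{\ell_2}$. This is contained in $\D^{\le-2}_{\ell_1}$ by (\ref{meet}), so the composite lies in $F^2_{\ell_1}$. Now apply (\ref{thin}) to both $R$ and $Q$, with $E=\Psi P$. Since $\hom^*(\Psi P,\Psi P)$ does not depend on $\Psi$, the span has bounded dimension. Therefore
\[
\rk\mu\le n_1n_2\,\hh(\Psi)+C .
\]

{\it Step 2: the lower bound.}
Write $\mu_{E,F}:\Hom^*(S,F)\otimes\Hom^*(E,S)\to\Hom^*(E,F)$ for composition. The triangle defining $TF$ gives
\[
2\rk\mu_{E,F}=\hom^*(S,F)\hom^*(E,S)+\hom^*(E,F)-\hom^*(E,TF).
\]
Identify $\Hom^*(Q,\Psi-)$ with $\Hom^*(A,-)$. Then $\mu=\mu_{A,P}\circ(1\otimes\mu_{Q,B})$, and the middle space has dimension $n_2\hom^*(Q,B)$. Sylvester's rank inequality gives
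\[
2\rk\mu\ge n_2\bigl(n_1N-\hom^*(Q,TB)\bigr)+\hom^*(A,TR)-\hom^*(A,T^2R).
\]
By (\ref{theta}), we have
\begin{align*}
\hom^*(Q,TB)&=c_{\ell_1}M_B(\gamma_1+\pi,x_1),\\
\hom^*(A,T^kR)&=\hom^*(R,T^{-k}A)=c_{\ell_2}M_A(\gamma_2-k\pi,x_2)+O(1).
\end{align*}
Comparing with Step 1 and dividing by $n_1n_2$ completes the proof.
\end{proof}

\subsection{Two spherical twists}
A simpler estimate will treat a borderline case.

\begin{prop}\label{two}
For spherical objects $S,S'$ and an autoequivalence $\Psi$, we have
\begin{align*}
4\,\hh(\Psi)\ge{}&\hom^*(S,\Psi S)-\hom^*(T_{S'}^{-1}S,\Psi S)\\
&+\hom^*(S',\Psi S')-\hom^*(S',\Psi T_S^{-1}S').
\end{align*}
\end{prop}
\begin{proof}
Let $\K$ be the kernel of $\Psi$, and put $n(-):=\hom^*(-,\K)$. Then $n(F^\vee\boxtimes E)=\hom^*(E,\Psi F)$. Let $g$ be the composite $\T_{S'}^{-1}\to\O_\Delta\to\T_S$. The map induced by $g$ on $\Hom^*(-,\K)$ has rank at most $\hh(\Psi)$. Together with (\ref{twist}), this gives
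\begin{align*}
n(\mathrm{Cone}\,g)&\ge n(\T_{S'}^{-1})+n(\T_S)-2\,\hh(\Psi)\\
&\ge\hom^*(S',\Psi S')+\hom^*(S,\Psi S)-4\,\hh(\Psi).
\end{align*}
By bifunctoriality of convolution, $g$ is also a composite $\T_{S'}^{-1}\to\T_{S'}^{-1}\circ\T_S\to\T_S$. The cones of these two maps are shifts of $S^\vee\boxtimes T_{S'}^{-1}S$ and $(T_S^{-1}S')^\vee\boxtimes S'$. The octahedral axiom then bounds $n(\mathrm{Cone}\,g)$ by the sum of the two remaining terms.
\end{proof}

\section{Equality of the entropies}
\subsection{The axis}
Fix $\Phi\in\Aut(\D^b(X))$. An {\it axis} of $\Phi$ is a complete geodesic of $Y$ which $\Phi$ translates by some $L>0$.

\begin{lem}\label{axis}
If $\Phi$ has no axis, then $\hcat(\Phi)=0$.
\end{lem}
\begin{proof}
Take points $y_k$ with $d(y_k,\Phi y_k)\to L:=\inf_yd(y,\Phi y)$. After passing to a subsequence, their images in $\HH/\Gamma$ either converge or tend to a cusp.

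In the first case, there are autoequivalences $\Theta_k$ such that $\Theta_ky_k$ converges to a point $y$. Then $d(y,\Theta_k\Phi\Theta_k^{-1}y)\to L$. Each of these numbers is a sum of distances between points that are holes or lie in $\Gamma\bar y$. Such sums form a locally finite set, so the infimum $L$ is attained. As $\Phi$ has no axis, it has a fixed point \cite[II.6.8]{BH}.

If the fixed point lies in $Y^\circ$, then $a_n$ is bounded by Lemma \ref{mass-hom}. If it is a vertex with object $S$, then $\Phi$ rotates about it by a rational multiple of $\pi$. So $\Phi^j=T_S^k\Theta$ for some $j>0$, where $\Theta$ fixes a neighborhood of the vertex and commutes with $T_S$. Now $|\Theta^nG|$ is bounded, and $|T_S^{\pm n}E|\le|E|+Cn|E|$. Hence $a_{jn}=O(n)$.

In the second case, choose a horoball at the cusp which contains no hole and whose $\Gamma$-translates are equal or disjoint. Autoequivalences permute the components of the preimages of these translates. For large $k$, the points $y_k$ and $\Phi y_k$ lie in one component. So $\Phi$ preserves it, and acts on it trivially or parabolically.

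Deep in this component, all holes are at distance at least $1$, and $d(y,\Phi y)$ is arbitrarily small. Integrating (\ref{upper}) along $[y,\Phi^{-1}y]$, and using $\coth1<2$, we get
\[
\mm_y(\Phi B)\le e^{2d(y,\Phi y)}\mm_y(B)
\]
for every spherical $B$. Therefore $\hcat(\Phi)=0$.
\end{proof}

Suppose now that $\Phi$ has an axis which contains vertices. Number them $s_i$, $i\in\ZZ$, in order, so that $\Phi s_i=s_{i+r}$ with $r>0$. Let $S_i$ be the object carried by $s_i$. Then $\Phi^nS_i$ is a shift of $S_{i+nr}$.

\begin{lem}\label{growth}
The following hold.
\begin{itemize}
\item[(1)] Let $\ell$ be a line crossing $(s_{-1},s_0)$, with $\ip\nu{\bar s_0}>0$. For every object $F$, the vectors $v_\ell(\Phi^{-n}F)$, $n\ge0$, stay at bounded distance from $-\C$.
\item[(2)] We have $\lambda\ge e^L$ and $\hom^*(S_0,\Phi^nS_0)\asymp|\Phi^nS_0|\asymp a_n\asymp\lambda^n$.
\end{itemize}
\end{lem}
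\begin{proof}
(1) Normalize $\ip\nu\nu=-1$, and put $u_j:=v_\ell(S_j)$. By Proposition \ref{side}, $u_j\in\epsilon_j\C$, where $\epsilon_j=1$ for $j\ge0$ and $\epsilon_j=-1$ for $j<0$. The same holds for all lines $\ell'$ near $\ell$. So Lemma \ref{convex} gives $m_\ell(S_j)\ge m_{\ell'}(S_j)$ whenever $\nu-\nu'\in\epsilon_j\C$.

This open set of lines contains two which cross transversally at a point $y$. The sum of their functions $m_{\ell'}$ is at least $c\,\mm_y$. Hence, uniformly in $j$,
\[
\ip\nu{u_j}\asymp\|u_j\|\asymp|S_j| .
\]
The projection $u_j':=u_j+\ip\nu{u_j}\nu$ of $u_j$ to $\nu^\perp$ satisfies $\ip{u'_j}{u'_j}\ge\ip\nu{u_j}^2$. So $u'_j/|S_j|$ stays in a compact subset of $\epsilon_j\C$. If $v_\ell(E)$ is within distance $R$ of $-\epsilon_j\C$, then (\ref{ext1}) gives
\begin{equation}\label{cone}
\hom^*(E,S_j)\ge-2\ip{v_\ell(E)}{u_j}\ge-2\ip{v_\ell(E)}{u'_j}\ge|S_j|\bigl(c\|v_\ell(E)\|-CR\bigr).
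\end{equation}

Take $E=\Phi^{-n}F$ and $v=v_\ell(E)$. By (\ref{ext1}), $\ip vv$ is bounded below. So $v$ is at bounded distance from $\C\cup-\C$. If it is at bounded distance from $\C$, apply (\ref{cone}) with $j=-1-nr$. The left side equals $\hom^*(F,S_{-1})$, so $v$ is bounded. This proves (1).

(2) Proposition \ref{mass} and (\ref{smooth}) give $ce^{nL}\le|\Phi^nS_0|\le Ca_n$. Hence $\lambda\ge e^L$. Apply (1) and (\ref{cone}) to two distinct lines through one point of $(s_{-1},s_0)$. For $n,k\ge0$, we get
\begin{equation}\label{super}
\hom^*(\Phi^{-n}F,\Phi^kS_0)\ge|\Phi^kS_0|\bigl(c|\Phi^{-n}F|-C\bigr).
\end{equation}
Take $F=G$. The case $k=0$ gives $|\Phi^nS_0|\asymp a_n$. The general case then gives $a_{n+k}\ge ca_na_k$ for large $n,k$. Thus $ca_n\le\lambda^n$, and $a_n\asymp\lambda^n$ by (\ref{fekete}).

The same argument for $\Phi^{-1}$ gives $|\Phi^{-n}S_0|\asymp a_n$. Finally, (\ref{super}) with $F=S_0$ and $k=0$, together with (\ref{smooth}), gives $\hom^*(S_0,\Phi^nS_0)\asymp a_n$.
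\end{proof}

\subsection{The main theorem}
\begin{thm}\label{main}
Let $X$ be a projective K3 surface of Picard rank one over an algebraically closed field of characteristic zero, and let $\Phi\in\Aut(\D^b(X))$. Then
\[
h_{HH^*}(\widetilde\Phi)=h_{HH_*}(\widetilde\Phi)=\hcat(\Phi).
\]
If $\hcat(\Phi)>0$, then $\hh(\Phi^n)\asymp e^{n\hcat(\Phi)}$.
\end{thm}
\begin{proof}
Passing to a complex model changes neither the Picard rank nor the numbers $a_n$ and $\hh(\Phi^n)$; see \cite[Lemma 3.1 and the proof of Theorem 2.20]{KO}. So we work over $\CC$.

We have $\limsup|\mathrm{tr}\,(\Phi^H)^n|^{1/n}=\rho(\Phi^H)\ge1$. Hence (\ref{lef}) and (\ref{smooth}) settle the case $\hcat(\Phi)=0$. By Lemma \ref{axis}, we may now assume that $\Phi$ has an axis.

At a vertex $s_i$ of the axis, let $\theta_i$ be the polar angle of $[s_i,s_{i+1}]$ minus that of $[s_i,s_{i-1}]$. The sequence $\theta_i$ is periodic, and $|\theta_i|\ge\pi$. If vertices exist, then by Lemma \ref{growth} and (\ref{smooth}) it suffices to prove
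\begin{equation}\label{goal}
\hh(\Phi^n)\ge c\hom^*(S_0,\Phi^nS_0)-C
\end{equation}
for one choice of the vertex $s_0$.

\medskip
{\it Case 1: some $|\theta_i|$ is greater than $\pi$.}
Renumber so that $|\theta_0|$ is maximal. The derived dual preserves the geometric chamber, and acts on the upper half-plane by $z\mapsto-\bar z$. So it induces an orientation-reversing isometry of $Y$. Conjugation by it replaces a kernel $\K$ by $\K^\vee[2]$, and changes neither $\hh$ nor $\hcat$. We may therefore assume $\theta_0>\pi$. Put $\eta:=\min(\theta_0-\pi,1)$. Then $|\sin\theta_i|\le\eta$ for all $i$.

Let $B:=\Phi^nS_0$, $N:=\hom^*(S_0,B)$ and $k:=nr$. For $0\le i<k$, let $\nu_i$ be a unit normal of the segment $(s_i,s_{i+1})$, and let $U_i$ be the value of $m_y(B;\nu_i)$ on this segment. By Lemma \ref{limit},
\[
U_i=m_{s_i}(B;\nu_i)=m_{s_{i+1}}(B;\nu_i).
\]
We have $U_{k-1}=0$, because $B$ is stable of class $\pm\bar s_k$ on the last segment. At $s_i$, we can write $\nu_{i-1}=\pm\cos\theta_i\,\nu_i+\sin\theta_i\,\xi$ for a unit tangent vector $\xi$. Since $m_{s_i}(B;\xi)\le\mm_{s_i}(B)$, Proposition \ref{mass} gives
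\[
U_{i-1}\le U_i+\eta\,\mm_{s_i}(B)\le U_i+\eta\,e^{-ir_0}N/2\qquad(0<i<k).
\]
Summing and using (\ref{const}), we obtain
\begin{equation}\label{U}
U_0\le\kappa\eta N/2 .
\end{equation}

Use polar coordinates at $s_0$ in which $s_1$ has angle $0$ and $s_{-1}$ has angle $-\theta_0$. Let $0<u<\tau$. The vector $v:=v_{\ell(0,u)}(B)$ lies in $-\C$ by Proposition \ref{side}. Together with (\ref{euler}), this gives
\[
M_B(0,u)=u\ip pv+\ip{\xi_0}v\le(1-u)|\ip pv|\le(1-u)N/2 .
\]
For $0<\zeta<\pi/2$, put $\gamma_1:=-\pi/2-\zeta$ and $x_1:=u\sin\zeta$. The line $\ell(\gamma_1+\pi,x_1)$ passes through $y(0,u)$, and its vector is
\[
\sin\zeta\,(up+\xi_0)+\cos\zeta\,\xi_{\pi/2}.
\]
So $M_B(\gamma_1+\pi,x_1)\le\sin\zeta\,M_B(0,u)+\cos\zeta\,U_0$. By (\ref{U}),
\begin{equation}\label{first}
Nx_1-M_B(\gamma_1+\pi,x_1)\ge\frac N2\bigl((3u-1)\sin\zeta-\kappa\eta\cos\zeta\bigr).
\end{equation}
At $(u,\zeta)=(\tau,\eta/2)$, the bracket equals $\kappa\,(2\sin\frac\eta2-\eta\cos\frac\eta2)$ by (\ref{const}). This is positive, because $\tan\frac\eta2>\frac\eta2$. So we can fix $u<\tau$ and $\zeta<\eta/2$ such that the bracket is positive, $\theta_0-2\zeta\notin\pi\ZZ$, and $\ell_1:=\ell(\gamma_1,x_1)$ is good.

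We next choose $\ell_2$. By (\ref{incidence}), $\ell_1$ crosses the ray of angle $-2\zeta$ transversally at $y(-2\zeta,u)$. Hence it meets $\ell(\gamma_2,x_2)$ whenever $(\gamma_2,x_2)$ is close to $(\pi/2-2\zeta,0)$. Since $\theta_0-2\zeta>\pi$ and $\theta_0-2\zeta\notin\pi\ZZ$, for such pairs we can write
\[
\gamma_2-2\pi=\gamma+j\pi,\qquad j\in\ZZ_{\ge0},\qquad|\gamma+\theta_0|<\pi/2,\qquad x_2<\tau\cos(\gamma+\theta_0).
\]
Fix such a pair with $\ell_2:=\ell(\gamma_2,x_2)$ good. None of these choices depends on $n$.

Let $Q$ be a test object for $\ell_1$, and put $A:=\Phi^{-n}Q$. The line $\ell(\gamma,x_2)$ crosses $(s_{-1},s_0)$. So Lemma \ref{growth} (1) gives $D_A(\gamma,x_2)\le C$. By Proposition \ref{turn} (1),
\begin{equation}\label{second}
M_A(\gamma_2-\pi,x_2)-M_A(\gamma_2-2\pi,x_2)\ge-C .
\end{equation}
Inserting (\ref{first}) and (\ref{second}) into Proposition \ref{corner} proves (\ref{goal}).

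\medskip
{\it Case 2: every $\theta_i$ is $\pm\pi$, and both signs occur.}
By Lemma \ref{vertex}, $S_{i+1}$ is a shift of $T_{S_i}^{\mp1}S_{i-1}$ when $\theta_i=\pm\pi$. Put $h_{i,j}:=\hom^*(S_i,S_j)$. Then $h_{j,j}=2$ and $h_{j-1,j}\ge|\chi(S_{j-1},S_j)|\ge3$. The twist triangles give
\[
h_{i-1,j}+h_{i+1,j}\ge3h_{i,j}.
\]
By descending induction, $h_{i-1,j}\ge2h_{i,j}$ for $i<j$. In the same way, $h_{i,j+1}\ge2h_{i,j}$ for $i<j$.

Renumber so that $\theta_0=-\pi$ and $\theta_1=\pi$. Up to shift, $T_{S_1}^{-1}S_0\simeq S_2$ and $T_{S_0}^{-1}S_1\simeq S_{-1}$. For $k=nr\ge3$, Proposition \ref{two} gives
\[
4\,\hh(\Phi^n)\ge(h_{0,k}-h_{2,k})+(h_{1,k+1}-h_{1,k-1})\ge\tfrac34h_{0,k}.
\]
This proves (\ref{goal}).

\medskip
{\it Case 3: all $\theta_i$ equal $\pi$, or all equal $-\pi$, or the axis has no vertex.}
The axis maps isometrically onto a geodesic of $\HH$. So the eigenvalues of $\Phi^H$ on $\NN(X)$ have absolute values $e^L,1,e^{-L}$. On the transcendental lattice, $\Phi^H$ has finite order \cite[Chapter 3]{Huy2}. By (\ref{lef}), $\hh(\Phi^n)\ge e^{nL}-23$. In view of (\ref{smooth}), it remains to show $a_n\le Ce^{nL}$. By periodicity, there is $\varepsilon>0$ such that every hole off the geodesic is at distance at least $\varepsilon$ from it.

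Suppose that vertices exist. The sectors of angle $\pi$ all lie on one side of the geodesic. So the convex strip of width $\varepsilon$ on that side lifts to $Y$, with the axis as a boundary. Fix $y$ in the interior of the lift. By Lemma \ref{vertex}, every $S_j$ is stable at $y$. Thus
\[
\mm_y(\Phi^nS_0)=\sinh d(y,s_{nr})\le Ce^{nL},
\]
and we conclude by Lemma \ref{growth} (2).

Suppose that there is no vertex. Then the axis is a line $\ell$; we take $\nu$ of unit length, and an arc length parametrization $y_t$ with $\Phi y_t=y_{t+L}$. Let $B$ be a line bundle. Each stable factor of $B$ at $y_t$ contributes at least $\sinh\varepsilon$ to $m_\ell(B)$, which is independent of $t$. So the number of stable factors is bounded. By (\ref{upper}) and $\cosh\le\sinh+1$, the upper derivatives of $\mm_{y_t}(B)$ in both directions are at most $\mm_{y_t}(B)+C$. Hence
\[
\mm_{y_0}(\Phi^nB)=\mm_{y_{-nL}}(B)\le Ce^{nL}.
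\]
Summing over the summands of $G$ completes the proof.
\end{proof}

\section{Homological mirror symmetry}
Let $(\check X_0,\omega)$ be the mirror quartic, with the K\"ahler form of \cite[Theorem 5.1]{KO}. By Sheridan--Smith \cite{SS1,SS2}, there is a quasi-equivalence
\[
\mathfrak D\mathrm{Fuk}(\check X_0,\omega)\simeq\mathrm{per}_{\mathrm{dg}}(X),
\]
where $X$ is a quartic K3 surface of Picard rank one over the universal Novikov field $\Lambda$. A symplectic mapping class $\phi$ induces an autoequivalence $\phi_*$, defined up to even shift.

\begin{cor}\label{mirror}
Every symplectic mapping class $\phi$ of $(\check X_0,\omega)$ satisfies
\[
h_{HH^*}(\phi_*)=\hcat(\phi).
\]
For the symplectic Torelli mapping class of \cite[Theorem 5.2]{KO}, which corresponds to $\Phi_0$, we have $\dim_\Lambda HH^*(\phi_*^n)\asymp e^{n\hcat(\phi)}$ with $\hcat(\phi)>0$.
\end{cor}
\begin{proof}
The quasi-equivalence preserves the categorical entropy and the Hochschild cohomology of functors \cite[Subsection 2.2.1]{KO}. Since $\Lambda$ is algebraically closed of characteristic zero, Theorem \ref{main} applies. The positivity is \cite[Theorem 5.2]{KO}.
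\end{proof}

\section{Outlook}
\subsection{Higher Picard rank}
The following statement is neither proved nor disproved here.

\begin{question}
Does $h_{HH^*}(\widetilde\Phi)=\hcat(\Phi)$ hold for every autoequivalence of every projective K3 surface?
\end{question}

Our argument uses the Picard rank in an essential way. In higher rank, the classes of negative Mukai square form a connected set, so the sign in Proposition \ref{side} has no direct analogue.

\subsection{Floer-theoretic entropy}
Kikuta--Ouchi observed that their Torelli class is a Floer-theoretic analogue of Thurston's examples under two hypotheses \cite[Section 6]{KO}. Corollary \ref{mirror} proves the first, namely $h_{HH^*}(\widetilde\Phi_0)=\hcat(\Phi_0)$. The second is the equality $h_{\mathrm{Floer}}(\phi)=h_{HH^*}(\phi_*)$ of \cite[Question 6.2]{KO}, which we do not address. On the mirror quartic, it is now equivalent to $h_{\mathrm{Floer}}(\phi)=\hcat(\phi)$.

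\begin{thebibliography}{DHKK}
\bibitem[All]{All} D. Allcock, {\it Completions, branched covers, Artin groups, and singularity theory}, Duke Math. J. {\bf 162} (2013).
\bibitem[Bay1]{Bay1} A. Bayer, {\it Wall-crossing implies Brill--Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. {\bf 97} (2018).
\bibitem[Bay2]{Bay2} A. Bayer, {\it A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. {\bf 375} (2019).
\bibitem[BB]{BB} A. Bayer and T. Bridgeland, {\it Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. {\bf 166} (2017).
\bibitem[BM1]{BM1} A. Bayer and E. Macr\`\i, {\it Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. {\bf 27} (2014).
\bibitem[BM2]{BM2} A. Bayer and E. Macr\`\i, {\it MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. {\bf 198} (2014).
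\bibitem[Bri1]{Bri1} T. Bridgeland, {\it Stability conditions on triangulated categories}, Ann. of Math. {\bf 166} (2007).
\bibitem[Bri2]{Bri2} T. Bridgeland, {\it Stability conditions on K3 surfaces}, Duke Math. J. {\bf 141} (2008).
\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[Con]{Con} {\it Contractibility of stability spaces of K3 categories I: A convexity criterion}, arXiv:2612.42107.
\bibitem[DHKK]{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich, {\it Dynamical systems and categories}, Contemp. Math. {\bf 621} (2014).
\bibitem[Fal]{Fal} G. Faltings, {\it Stable $G$-bundles and projective connections}, J. Algebraic Geom. {\bf 2} (1993).
\bibitem[FL]{FL} Y.-W. Fan and K.-W. Lai, {\it Categorical Nielsen realization problems for generic K3 surfaces}, arXiv:2302.12663.
\bibitem[GWX]{GWX} W. Gong, Z. W. Wang and J. Xue, {\it Dynkin plumbing, Dehn twists and entropy production}, arXiv:2611.39272.
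\bibitem[Han]{Han} Y. Han, {\it Entropies of Serre functors for higher hereditary algebras}, arXiv:2201.00302.
\bibitem[Huy1]{Huy1} D. Huybrechts, {\it Derived and abelian equivalence of K3 surfaces}, J. Algebraic Geom. {\bf 17} (2008).
\bibitem[Huy2]{Huy2} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem[Ike]{Ike} A. Ikeda, {\it Mass growth of objects and categorical entropy}, Nagoya Math. J. {\bf 244} (2021).
\bibitem[KO]{KO} K. Kikuta and G. Ouchi, {\it Hochschild entropy and Categorical entropy}, arXiv:2012.13510.
\bibitem[KK]{KK} J. Kim and M. Kwon, {\it Floer-theoretic entropy of exact symplectomorphisms}, arXiv:2608.21780.
\bibitem[Lee]{Lee} S. Lee, {\it Categorical and Floer-theoretic entropies: comparison and counting conjugacy classes in symplectic mapping class groups}, arXiv:2611.04161.
\bibitem[Lun]{Lun} V. Lunts, {\it Lefschetz fixed point theorems for Fourier--Mukai functors and DG algebras}, J. Algebra {\bf 356} (2012).
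\bibitem[Orl]{Orl} D. Orlov, {\it Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. {\bf 9} (2009).
\bibitem[Ouc]{Ouc} G. Ouchi, {\it On entropy of spherical twists}, Proc. Amer. Math. Soc. {\bf 148} (2020).
\bibitem[SS1]{SS1} N. Sheridan and I. Smith, {\it Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. {\bf 224} (2021).
\bibitem[SS2]{SS2} N. Sheridan and I. Smith, {\it Symplectic topology of K3 surfaces via mirror symmetry}, J. Amer. Math. Soc. {\bf 33} (2020).
\bibitem[Wan]{Wan} Z. Wang, {\it Categorical Nielsen--Thurston classification on K3 surfaces of Picard rank one}, arXiv:2612.20099.
\end{thebibliography}
\end{document}
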